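# The sharp modulus of continuity for path-dependent Bellman equations and martingale problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider uniformly parabolic path-dependent Bellman equations whose volatility has modulus of continuity $\rho$ in the supremum norm, with $\rho(r)/\sqrt r$ nonincreasing near $0$. We prove that all such equations are well posed in the viscosity sense of Ekren, Touzi and Zhang if and only if
$$\int_{0+}\frac{r\,dr}{\rho(r)^4}=\infty .$$
The same test decides weak uniqueness for nondegenerate path-dependent SDEs. When the integral converges, a linear one-dimensional equation already has two uniformly continuous viscosity solutions. We also prove well-posedness of Isaacs equations for all Hölder exponents above $1/2$.

## 1. Setting and results

Let $\Omega=\{\omega\in C([0,T];\mathbb R^d):\omega_0=0\}$, with canonical process $B$ and $\|\omega\|_t=\sup_{s\le t}|\omega_s|$. On $\Theta=[0,T]\times\Omega$ we use the distance $|t-t'|+\|\omega_{\cdot\wedge t}-\omega'_{\cdot\wedge t'}\|_T$, identifying points at distance zero. $UC_b$ denotes bounded uniformly continuous functions. We study
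$$\partial_tu+G(t,\omega,u,\partial_\omega u,\partial^2_{\omega\omega}u)=0,\qquad u(T,\cdot)=\xi\in UC_b(\Omega),\tag{1}$$
where
$$G(t,\omega,y,z,X)=\sup_a\inf_b\Big\{\tfrac12\sigma^{ab}(t,\omega)^2:X+f^{ab}(t,\omega,y,z)\Big\}.$$
The order $\inf\sup$ is also allowed. We call $G$ a *Bellman* operator if one of the two index sets is a singleton.

A *modulus* is a nondecreasing function that is positive on $(0,\infty)$ and tends to $0$ at $0$. A modulus $\rho$ is *regular* if $\rho(r)/\sqrt r$ is nonincreasing near $0$.

**Hypothesis (H).** There are constants $0<\lambda\le\Lambda$ and moduli $\rho,\rho_0$ such that the following hold uniformly in $a,b$.

- $\sigma$ is symmetric and $\lambda I\le\sigma\le\Lambda I$.
- $|f(t,\omega,0,0)|\le\Lambda$, and $f$ is $\Lambda$-Lipschitz in $y$ and in $z$.
- With $r=\|\omega-\omega'\|_t$,
$$|\sigma(t,\omega)-\sigma(t,\omega')|\le\rho(r),\qquad |f(t,\omega,y,z)-f(t,\omega',y,z)|\le\rho_0(r)(1+|y|+|z|).$$
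- $\sigma(s,\omega_{\cdot\wedge t})$ and $f(s,\omega_{\cdot\wedge t},y,z)$ are right-continuous at $s=t$.

### Solutions

A *continuation* of $(t,\omega)$ is a point $(t',\omega')$ with $t'\ge t$ and $\omega'=\omega$ on $[0,t]$. Following [1], a continuous function of these continuations is $C^{1,2}$ if it satisfies Itô's formula, with continuous derivatives, under all semimartingale laws with bounded characteristics.

Let $\mathcal P_L$ be the laws continuing $(t,\omega)$ with drift bounded by $L$ and diffusion bounded by $\sqrt{2L}$. Put
$$\overline{\mathcal E}=\sup_{\mathbb P\in\mathcal P_L}\mathbb E^{\mathbb P},\qquad \mathsf H_\varepsilon=\inf\{s\ge t:|B_s-\omega_t|\ge\varepsilon\}\wedge(t+\varepsilon).$$
A function $u\in UC_b(\Theta)$ is an *$L$-subsolution* if
$$\partial_t\varphi+G(\cdot,u,\partial_\omega\varphi,\partial^2_{\omega\omega}\varphi)\ge0\quad\text{at }(t,\omega)\tag{2}$$
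whenever $t<T$, $\varphi\in C^{1,2}$ equals $u$ at $(t,\omega)$, and for some $\varepsilon>0$ we have $\overline{\mathcal E}[(u-\varphi)_{\tau\wedge\mathsf H_\varepsilon}]\le0$ for all stopping times $\tau\ge t$. Supersolutions are defined symmetrically. A *viscosity solution* is both an $L$-subsolution and an $L$-supersolution for some $L$. This is the definition of [1].

We prove comparison in a larger class. A *pointwise subsolution* is a bounded upper semicontinuous (USC) function $u$ satisfying (2) whenever $t<T$ and $u-\varphi$ has a local maximum at $(t,\omega)$ among continuations. Every bounded subsolution in the sense of [1] is a pointwise subsolution.

### Previous results

Ekren, Touzi and Zhang [1] proved stability, and comparison when one of the two functions is smooth. Full comparison was obtained in [2] under hypotheses on path-frozen equations. It was obtained in [3] under an $L^p$-continuity in the path that is uniform in the Hessian, which excludes path-dependent volatility.

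The strongest results I know for path-dependent volatility are those of Zhou [4] for Bellman equations and Tang and Zhou [5] for general equations. They allow degenerate diffusion but require $\sigma$ to be Lipschitz, or the corresponding Crandall–Ishii structure condition.

In the linear nondegenerate case, Kulik and Scheutzow [6] proved weak uniqueness for delay equations with Hölder exponent greater than $1/2$. The same range appears in the finite-dimensional comparison theorem of Ishii and Lions [7]. In other settings there is no Hölder threshold at all. Continuity suffices for Markov diffusions (Stroock and Varadhan [8]), and every positive exponent suffices for the stochastic heat equation (Han [9]). To my knowledge, exponents at most $1/2$ were undecided on path space, even for linear equations.

### New results

**Theorem 1.** Assume (H) and one of the following:

- **(A)** $\liminf_{r\downarrow0}\rho(r)/\sqrt r=0$;
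- **(B)** $G$ is a Bellman operator, $\rho$ is regular, and $\int_{0+}r\rho(r)^{-4}dr=\infty$.

If $u$ is a pointwise subsolution, $v$ is a pointwise supersolution, and $u(T,\cdot)\le\xi\le v(T,\cdot)$, then $u\le v$. Moreover, (1) has exactly one viscosity solution.

**Theorem 2.** Let $\rho$ be regular with $\int_{0+}r\rho(r)^{-4}dr<\infty$, and let $d=1$. There are $\sigma\in UC_b(\Theta)$, with $\frac34\le\sigma^2\le\frac54$ and modulus $\rho$ in $\omega$, and a bounded Lipschitz $\xi$, such that
$$\partial_tu+\tfrac12\sigma^2\partial^2_{\omega\omega}u=0,\qquad u(T,\cdot)=\xi$$
has two distinct viscosity solutions. The equation $dX=\sigma(t,X)\,dW$, $X_0=0$, has two weak solutions with different laws.

**Corollary 3.** For a regular modulus $\rho$ the following are equivalent.

1. $\int_{0+}r\rho(r)^{-4}dr=\infty$.
2. Every Bellman equation (1) satisfying (H) with this $\rho$ has exactly one viscosity solution.
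3. Uniqueness in law holds for $dX=\sigma(t,X)\,dW$ for every $\sigma$ as in (H) with this $\rho$.

Thus $\rho(r)=r^\beta$ guarantees uniqueness exactly when $\beta\ge\frac12$, and $\rho(r)=\sqrt r\log^\kappa(1/r)$ does so exactly when $\kappa\le\frac14$. In particular, the Stroock–Varadhan theorem fails on path space.

For Isaacs equations the critical exponent is also $1/2$. We do not decide the endpoint itself in that nonconvex case.

The proof of Theorem 1 replaces doubling of variables by many copies of the subsolution, one for each scale, with weights that are themselves variables. In Theorem 2, the coefficient measures small perturbations of the past volatility and amplifies them through infinitely many scales in finite time.

## 2. A maximum principle for several paths

A *configuration* is $\mathbf z=(t,(\omega^k)_k,s)$, with finitely many paths and with $s$ in a compact metric space. Its continuations continue all the paths to a common time and allow any value of $s$.

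The first lemma is a form of the Borwein–Preiss principle [11]. The use of a smooth gauge built from the running maximum is due to Zhou [4].

**Lemma 4.** Let $\mathcal C$ be a nonempty closed set of configurations, and let
$$\Psi(\mathbf z)=\sum_k\pi_k(s)u_k(t,\omega^k)-\vartheta(\mathbf z).$$
Assume that the $u_k$ are bounded and USC, the $\pi_k$ are positive and continuous, and $\vartheta$ is continuous and bounded below. For every $\varepsilon>0$ there are $\hat{\mathbf z}\in\mathcal C$ and functions $\chi_k\in C^{1,2}$ such that:

- $\Psi(\hat{\mathbf z})\ge\sup_{\mathcal C}\Psi-\varepsilon$;
- $\chi_k$ and its derivatives have size at most $\varepsilon$ at $(\hat t,\hat\omega^k)$;
- $\hat{\mathbf z}$ maximizes $\Psi-\sum_k\pi_k(s)\chi_k(t,\omega^k)$ among its continuations in $\mathcal C$.

*Proof.* For $t\ge\tau$ put $Q_t=|\omega_t-\omega_\tau|^2$, $S_t=\max_{[\tau,t]}Q$, and
$$\Upsilon_\tau(t,\omega)=t-\tau+(S_t-Q_t)^2+Q_t^2\ \ge\ t-\tau+S_t^2/2 .$$
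This function is $C^{1,2}$ because $(S-Q)\,dS=0$.

Let $\Psi_0=\Psi$, and let $\mathbf z_0$ be $\varepsilon$-optimal. On the continuations of $\mathbf z_j$ in $\mathcal C$ define
$$\Psi_{j+1}=\Psi_j-\varepsilon2^{-j}\sum_k\pi_k(s)\Upsilon_{t_j}(t,\omega^k).$$
Choose $\mathbf z_{j+1}$ to be $\varepsilon4^{-j-1}$-optimal for $\Psi_{j+1}$ and no worse than $\mathbf z_j$. Then $\Psi_j(\mathbf z_j)$ increases to a limit $\bar\Psi$, and $\sum_k\pi_k\Upsilon_{t_j}\le2^{-j}$ at every later $\mathbf z_i$. Hence the times and stopped paths converge. Passing to a subsequence in $s$ gives a common continuation $\hat{\mathbf z}\in\mathcal C$ of all the $\mathbf z_j$.

Upper semicontinuity gives $\Psi_j(\hat{\mathbf z})\ge\bar\Psi$ for every $j$. Near-optimality gives $\lim_j\Psi_j\le\bar\Psi$ on the continuations of $\hat{\mathbf z}$. Take $\chi_k=\varepsilon\sum_j2^{-j}\Upsilon_{t_j}$. This series and its derivatives converge uniformly on bounded sets, and they are $O(\varepsilon)$ at $\hat{\mathbf z}$. Rescale $\varepsilon$. ∎

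The *$r$-tube* at $(\hat t,\hat\omega)$ consists of the continuations $(t,\omega)$ with $t\le\hat t+r$ and $|\omega-\hat\omega_{\hat t}|\le r$ on $[\hat t,t]$. We write $x_k=\omega^k_t$ and $\mathbf x=(x_k)_k$.

**Lemma 5.** Let $\hat t<T$. For each $k$ let $u_k$ be a pointwise subsolution, for a Hamiltonian $G_k$, on a tube at $(\hat t,\hat\omega^k)$. Assume that $G_k$ is uniformly Lipschitz in $y$, and is locally bounded and locally Lipschitz in $(y,z,X)$ uniformly in $(t,\omega)$. Let $\pi_k(\mathbf x)>0$ and $\vartheta(t,\mathbf x)$ be $C^2$ near $(\hat t,\hat{\mathbf x})$. Suppose that
$$\sum_k\pi_k(\mathbf x)u_k(t,\omega^k)-\vartheta(t,\mathbf x)$$
has a local maximum at $(\hat t,(\hat\omega^k))$ among continuations. Put $\hat u_k=u_k(\hat t,\hat\omega^k)$.

Then there are sequences of points $(t,\mathbf x)\to(\hat t,\hat{\mathbf x})$, continuations $(t_k,\omega^k)\to(\hat t,\hat\omega^k)$, and quadratic polynomials $Q_k(t,x_k)$ such that, at $(t,\mathbf x)$,
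$$Q_k=\hat u_k+o(1),\qquad \partial_tQ_k+G_k(t_k,\omega^k,\hat u_k,DQ_k,D^2Q_k)\ge-o(1),$$
and $\sum_k\pi_kQ_k-\vartheta$ has gradient $o(1)$ and Hessian at most $o(1)I$ in $(t,\mathbf x)$.

*Proof.* Fix a small $r<1$ such that the hypotheses hold on the $2r$-tubes, and let $\mathcal T_k$ be the $r$-tubes. Let $U_k$ be the USC envelope on $\mathbb R\times\mathbb R^d$ of
$$\sup\{u_k(t,\omega):(t,\omega)\in\mathcal T_k,\ \omega_t=x\},\qquad\sup\emptyset=-\infty .$$

*(a) The projection is a subsolution.* We claim that in $\{t<\hat t+r,\ |x-\hat x_k|<r\}$, wherever it is finite, $U_k$ is a finite-dimensional viscosity subsolution for $\bar G_k=\sup_{\mathcal T_k}G_k$.

Suppose that $U_k-\phi$ has a strict global maximum at such a point. Apply Lemma 4 to $u_k-\phi$ on $\mathcal T_k$. As $\varepsilon\to0$, the times and endpoints of the resulting paths converge to that point, and the values of $u_k$ converge to the value of $U_k$. Short continuations of these paths stay in $\mathcal T_k$, so $\phi+\chi$ is a test function. Pass to the limit in (2).

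*(b) Advancing in time.* Let $\varepsilon<r/4$, and let $(t,\omega)\in\mathcal T_k$ satisfy $t-\hat t\le 3r/4$ and $|\omega_t-\hat x_k|\le3r/4$. We claim that there is $C_\varepsilon$ such that, for $0\le\tau\le\min(r/4,1/(4C_\varepsilon))$, some continuation $(t+\tau,\omega')$ stays within $\varepsilon$ of $\omega_t$ and satisfies
$$u_k(t+\tau,\omega')\ge u_k(t,\omega)-C_\varepsilon\tau-\varepsilon .$$
To see this, apply Lemma 4 to
$$u_k(t',\omega')-(2\|u_k\|_\infty+1)\varepsilon^{-2}|\omega'_{t'}-\omega_t|^2+C_\varepsilon(t'-t)$$
on the continuations with $t'\le t+\tau$ that stay within $\varepsilon$ of $\omega_t$. Near-optimality excludes $|\omega'_{t'}-\omega_t|=\varepsilon$. For large $C_\varepsilon$, inequality (2) then excludes $t'<t+\tau$.

*(c) The maximum survives projection.* Let $(t,\mathbf x)$ be within $r/2$ of $(\hat t,\hat{\mathbf x})$, with all $U_k(t,x_k)$ finite. Approximate these values by points of $\mathcal T_k$, and use (b) to advance those points to the largest of their times. Pass to the limit and then let $\varepsilon\to0$. This shows that $\sum\pi_kU_k-\vartheta$ does not exceed the given maximum. In particular $U_k(\hat t,\hat x_k)=\hat u_k$.

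*(d) Jensen's lemma.* Let $U_k^\kappa$ be the sup-convolution of $U_k$ in $(t,x)$ with kernel $\kappa|\cdot|^2$. On the ball of radius $r/2$, the function
$$\sum_k\pi_kU_k^\kappa-\vartheta-|(t,\mathbf x)-(\hat t,\hat{\mathbf x})|^4$$
is semiconvex. As $\kappa\to\infty$ it decreases to a USC function whose only maximizer is $(\hat t,\hat{\mathbf x})$. So its maximizers converge to this point, and $U_k^\kappa\to\hat u_k$ along them.

The theorems of Jensen and Alexandrov [10, Appendix] give nearby points where every $U_k^\kappa$ is twice differentiable and the gradient and Hessian conditions hold. Let $Q_k$ be the Taylor polynomials there. Their jets are superjets of $U_k$ at points within $O(\kappa^{-1/2})$, where $U_k=\hat u_k+o(1)$. Apply (a), and choose points of $\mathcal T_k$ that nearly attain $\bar G_k$. Finally let $r\to0$ along a diagonal sequence. ∎

## 3. The comparison estimate

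**Proposition 6.** Assume the hypotheses of Theorem 1. For all $M,\gamma,r>0$ there is $\delta_*>0$, depending only on these numbers and on $d,T,\lambda,\Lambda,\rho,\rho_0$, with the following property. Let $u$ and $v$ be a pointwise subsolution and supersolution, both bounded by $M$. Suppose that $u(T,\omega)-v(T,\omega')\le\gamma$ whenever $\|\omega-\omega'\|_T\le r$. Then
$$u(t,\omega)-v(t,\omega')\le(3+T)e^{\Lambda T}\gamma\qquad\text{whenever }\|\omega-\omega'\|_t\le\delta_* .$$

*Proof.* **Step 1: reductions.** Multiplying $u$ and $v$ by $e^{\Lambda t}$ and adjusting the constants, we may assume that $f$ is nonincreasing in $y$, and prove the bound $(3+T)\gamma$. We may also assume $\gamma\le2M$. Replacing $(u,v)$ by $(-v,-u)$ if necessary, we assume $G=\sup_a\inf_b$ in case (A) and $G=\inf_b$ in case (B). Below, $c$ and $C$ depend only on $M,d,T,\lambda,\Lambda$.

Take $0<\eta\le\min(1,\gamma/M^2,1/(4M))$ and put $\tilde u=u+\eta u^2$. Apply the chain rule to test functions and multiply (2) by $1+2\eta u\in[\frac12,\frac32]$. The second-order term gains $-\eta|\sigma z|^2/(1+2\eta u)^2$, and the term $f$ changes by at most $C\eta(1+|z|)$. Hence $\tilde u$ is a pointwise subsolution for
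$$G-c\eta|z|^2+C\eta.\tag{3}$$
Define
$$w(t,\omega,\omega')=\tilde u(t,\omega)-v(t,\omega')-\gamma(T-t),\qquad m(\delta)=\sup\{w(t,\omega,\omega'):\|\omega-\omega'\|_t\le\delta\},$$
where the supremum is also over $t$. The function $m$ is nondecreasing and $|m|\le C$. It suffices to prove $m(\delta_*)\le3\gamma$.

**Step 2: choice of scales.** Put $\theta=1/4$ and $R=2^{12}$. Given $\delta\in(0,1)$ and an integer $n\ge0$, set
$$\delta_k=R^k\delta,\qquad m_k=m(\delta_k),\qquad E=\delta+\sum_{k=0}^n2^{-k}(m_k-m_{-1}),\qquad N=(\log\delta)^2.$$
We claim that for every $\varepsilon_0>0$ there is $\delta_*>0$, with the dependence allowed in the statement and on $\varepsilon_0$, for which one can choose $\delta\ge R\delta_*$, $n$ and $\mu\ge\delta$ such that
$$\rho(\delta_k)\le\mu\sqrt{\delta_k}\quad(0\le k\le n),\qquad \delta_n+E+\mu^4E+\theta^n\mu^4\le\varepsilon_0 .\tag{4}$$
Moreover, $n=0$ in case (A), while in case (B)
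$$\mu\ge1,\qquad\mu^2N\sqrt{\delta_n}\le\varepsilon_0.\tag{5}$$

In case (A), take a sequence of $\delta$'s, decreasing by factors of at least $R$, along which $\mu=\max(\delta,\rho(\delta)/\sqrt\delta)\to0$. The corresponding numbers $E$ have sum at most $C$. So a fixed, sufficiently long and late block of the sequence contains a suitable $\delta$.

In case (B), multiply $\rho$ by a constant so that $\rho(x)\ge\sqrt x$ near $0$. For large $i$ take
$$\delta=R^{-i},\qquad n=\lfloor i/2\rfloor,\qquad\mu=\mu_i=\rho(\delta)/\sqrt\delta,$$
and write $E_i$ for $E$. Regularity gives the first part of (4). Telescoping gives
$$\sum_iE_i\le C+C\sum_k(k+1)2^{-k}\le C .$$
The integral condition gives $\sum_i\mu_i^{-4}=\infty$. This sum still diverges when restricted to the indices with $\mu_i^4\le i^2$. Along these indices $\delta_n$, $\theta^n\mu^4$ and $\mu^2N\sqrt{\delta_n}$ tend to $0$. Fix a late finite block of them on which $\sum\mu_i^{-4}$ is large. On that block,
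$$\min_i\mu_i^4E_i\le C\Big/\sum_i\mu_i^{-4},$$
which proves the claim.

We now suppose that $m(\delta_*)>3\gamma$, so that $m_{-1}>3\gamma$. We will reach a contradiction by choosing first a large structural constant $K\ge1$, then $\eta$, then $\varepsilon_0$. We take $\varepsilon_0\le\min(r,1/K,1/3)$, and small enough that $N\ge1$ and $\delta^3e^N>128$.

**Step 3: the test functional.** Let $g$ solve
$$g'(x)=\min(x,1)+g\min(g,N),\qquad g(0)=0.$$
Then $g(1)\ge\frac12$. Since $g'\ge g^2$ while $g\le N$, we get $g(3)\ge N$, and so $g(x)\ge e^{N(x-3)}$ for $x\ge3$.

The function $\phi(x)=\int_0^{(|x|-1)^+}g$ is $C^2$ on $\mathbb R^d$. It vanishes for $|x|\le1$, is at least $e^N$ for $|x|\ge6$, and satisfies
$$0\le D^2\phi\le\big(1+|D\phi|\min(|D\phi|,N)\big)I.\tag{6}$$
Put
$$h_k=400\cdot2^{-k}E,\qquad r_k=\frac{\theta^k\delta_k}{128},\qquad P_k=K^2\mu^2h_k\theta^{-k}\ \ (k<n),\qquad P_n=\frac{K\mu^2}{\eta},$$
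and $\Phi_k(x)=P_kr_k\,\phi(x/r_k)$. Since $P_kr_k\ge\delta^3/128$, we have $\Phi_k>1$ for $|x|\ge6r_k$.

For $s\in[-\frac12,\frac12]^n$ define
$$\Pi_{-1}=1,\qquad\Pi_k=\theta^{k+1}(1+s_k)\ \ (0\le k<n),\qquad\Pi_n=0,\qquad\pi_k=\Pi_{k-1}-\Pi_k .$$
Then $\sum_{k=0}^n\pi_k=1$ and $\theta^k/8\le\pi_k\le\frac32\theta^k$.

Consider paths $\omega^0,\dots,\omega^n,\omega^*$ with endpoints $x_0,\dots,x_n,x_*$, and put
$$Y_k=\sum_{j\le k}\pi_j(x_j-x_*).$$
On the set $\mathcal C=\{\|\omega^k-\omega^*\|_t\le\delta_k\text{ for all }k\}$ define
$$\Psi=\sum_{k\le n}\pi_k\,w(t,\omega^k,\omega^*)-\sum_{k<n}h_ks_k^2-\sum_{k\le n}\Phi_k(Y_k).$$
Apply Lemma 4 with $\varepsilon=\min(\gamma,\eta,2^{-n}E)$, treating $-v$ as one more function, with weight $1$. Call the resulting configuration $\hat{\mathbf z}$, and let $w_k=w(\hat t,\hat\omega^k,\hat\omega^*)$.

**Step 4: the maximum is interior.** If $s=0$ and all the $\omega^k$ equal one path within $\delta_{-1}$ of $\omega^*$, every penalty vanishes. Hence $\sup\Psi\ge m_{-1}$. At $\hat{\mathbf z}$ we therefore have
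$$\sum\pi_k(m_k-w_k)+\sum h_ks_k^2+\sum\Phi_k(Y_k)\le\sum\pi_k(m_k-m_{-1})+\varepsilon\le3E,\tag{7}$$
and every term on the left is nonnegative.

First, $\sum\pi_kw_k\ge m_{-1}-\varepsilon>2\gamma$. The terminal assumption gives $\hat t<T$.

Second, (7) gives $|Y_k|<6r_k$, and so
$$|x_k-x_*|<12r_k/\pi_k<\delta_k.$$
Thus all sufficiently short continuations remain in $\mathcal C$.

Third, we show that $|s_k|<\frac12$. For $k=0$ this follows from (7). For $k\ge1$, modify $\hat{\mathbf z}$ by replacing $\omega^j$ with $\omega^0$, and $s_j$ with $0$, for all $j\ge k$. The new configuration lies in $\mathcal C$, and the terms with index below $k$ are unchanged. For $j\ge k$ the new $Y_j$ satisfies
$$|Y_j|\le\tfrac32\sum_{i<k}\theta^i\delta_i+\delta\le4(\theta R)^{k-1}\delta\le r_j,$$
so its penalty vanishes. By (7), $m_0-w_0\le24E$, and hence $w_j-w_0\le25\cdot2^jE$. Near-optimality now gives
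$$h_ks_k^2\le\sum_{j\ge k}\pi_j(w_j-w_0)+\varepsilon\le76\cdot2^{-k}E<h_k/4 .$$

**Step 5: moving the weights.** At $\hat{\mathbf z}$ put
$$p_k=D\Phi_k(Y_k),\qquad g_k=|p_k|/P_k,\qquad\bar g_k=\min(g_k,N).$$
For $0\le k<n$ let $\ell_k$ be the vector of length $K\mu^2\theta^k\bar g_k$ in the direction $-p_k$. Set $\ell_{-1}=\ell_n=0$. Restrict $s$ to be the affine function of $x_*$ defined by
$$\Pi_k=\hat\Pi_k+\ell_k\cdot(x_*-\hat x_*).$$
Then $\pi_k$ is affine in $x_*$, with gradient $q_k=\ell_{k-1}-\ell_k$.

On small tubes, $\tilde u-\chi_k$ is a subsolution for (3), with new constants $c,C$. Likewise $v+\chi_*$ is a supersolution for $G-C\eta$. By Step 4, Lemma 5 applies. It gives jets $(\alpha_k,Z_k,X_k)$ for the former functions and $(\alpha_*,Z_*,X_*)$ for the latter, where $\alpha$ denotes the time derivative. From now on the weights are evaluated at the points given by that lemma, and $o(1)$ refers to its sequence.

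The first-order conditions are
$$\gamma=\alpha_*-\sum\pi_k\alpha_k+o(1),\qquad Z_k=\sum_{j\ge k}p_j+o(1),\qquad Z_*=\sum\pi_kZ_k+o(1).\tag{8}$$
The last identity uses that the $s$-derivative of the perturbed functional vanishes at $\hat{\mathbf z}$, by Step 4.

We select one index for all the paths. In case (B), choose $b$ nearly optimal for the supersolution. In case (A), where $n=0$, choose $a$ nearly optimal for the subsolution and then $b$ nearly optimal for the supersolution. Write $\sigma_k,f_k,\sigma_*,f_*$ for the corresponding coefficients. The differential inequalities and (8) give
$$\gamma\le I_2+I_1-c\eta\sum\pi_k|Z_k|^2+C\eta+o(1),\tag{9}$$
where
$$I_2=\tfrac12\Big(\sum\pi_k\sigma_k^2:X_k-\sigma_*^2:X_*\Big),\qquad I_1=\sum\pi_k(f_k-f_*).$$
By (H) and (4), $|\sigma_k-\sigma_*|\le\mu\sqrt{\delta_k}+o(1)$.

**Step 6: the second-order condition.** Along a spatial direction $(\zeta_0,\dots,\zeta_n,\zeta_*)$, the first two derivatives of $Y_k$ are
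$$\dot Y_k=\sum_{j\le k}\big[\pi_j(\zeta_j-\zeta_*)+(q_j\cdot\zeta_*)(x_j-x_*)\big],\qquad\ddot Y_k=2\sum_{j\le k}(q_j\cdot\zeta_*)(\zeta_j-\zeta_*).$$
The Hessian condition reads
$$\begin{aligned}\sum\pi_kX_k\zeta_k\cdot\zeta_k-X_*\zeta_*\cdot\zeta_*\le{}&-2\sum(q_k\cdot\zeta_*)(Z_k\cdot\zeta_k)+\sum p_k\cdot\ddot Y_k\\&+2\sum_{k<n}h_k\theta^{-2k-2}(\ell_k\cdot\zeta_*)^2+\sum D^2\Phi_k\dot Y_k\cdot\dot Y_k+o(1).\end{aligned}$$
By (8) and summation by parts, the first two sums on the right add up, modulo $o(1)$, to
$$-2\sum_k(q_k\cdot\zeta_*)(Z_k\cdot\zeta_*)=2\sum_{k<n}(\ell_k\cdot\zeta_*)(p_k\cdot\zeta_*).$$
This nonpositive term is what we gain by moving the weights.

Take $\zeta_k=\sigma_ke$ and $\zeta_*=\sigma_*e$ for a unit vector $e$. In case (A), $q_0=0$. In case (B), (5) gives
$$|q_j|\delta_j\le5K\mu^2N\theta^j\delta_j\le5\mu\theta^j\sqrt{\delta_j}.$$
Since $\theta^j\sqrt{\delta_j}=16^j\sqrt\delta$, in both cases $|\dot Y_k|\le C\mu\theta^k\sqrt{\delta_k}+o(1)$, with $C$ independent of $K$. Sum over an orthonormal basis of vectors $e$ and use (6):
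$$I_2\le\sum_{k<n}\big(-\lambda^2|\ell_k||p_k|+Ch_k\theta^{-2k}|\ell_k|^2\big)+C\sum_{k\le n}\mu^2\theta^kP_k(1+g_k\bar g_k)+o(1).\tag{10}$$

**Step 7: conclusion.** At $\hat{\mathbf z}$ we have $v(\hat t,\hat\omega^*)-\tilde u(\hat t,\hat\omega^k)\le m_k-w_k$. Since $f$ is nonincreasing in $y$, (H) and (7) give
$$I_1\le C\rho_0(\delta_n)\sum\pi_k(1+|Z_k|)+CE+C\eta+\Lambda\sum\pi_k|Z_k-Z_*|+o(1).$$
By (8),
$$\sum\pi_k|Z_k-Z_*|\le2\sum_{k<n}\Pi_k|p_k|+o(1)\le C\sum_{k<n}\theta^kP_kg_k+o(1).$$
This can be included in the last sum of (10), because $\mu\ge1$ when $n\ge1$.

Half of the negative term in (9) absorbs the terms $\rho_0(\delta_n)|Z_k|$, at cost $C\rho_0(\delta_n)^2/\eta$. The other half is at most $-c\eta\theta^nP_n^2g_n^2+o(1)$.

For $k<n$, the terms with index $k$ in (10) total at most
$$\mu^4h_k\big[CK^2+(CK^2-\lambda^2K^3)g_k\bar g_k\big].$$
The terms with index $n$, together with the remaining negative term, total at most
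$$\theta^n\mu^4\eta^{-1}\big[CK+(CK-cK^2)g_n^2\big].$$
Fix $K$ so that both round brackets are negative. Since $\sum h_k\le800E$, inequality (9) becomes
$$\gamma\le C\eta+C\big(E+\mu^4E+\rho_0(\delta_n)\big)+\frac C\eta\big(\theta^n\mu^4+\rho_0(\delta_n)^2\big).$$
Choose $\eta$ with $C\eta\le\gamma/2$. By (4), a small enough $\varepsilon_0$ gives a contradiction. ∎

## 4. Proof of Theorem 1

Since $\xi$ is uniformly continuous, comparison and uniqueness follow from Proposition 6 by letting $\gamma\to0$. It remains to prove existence.

Fix $L=\Lambda+d\Lambda^2$. We treat subsolutions; supersolutions are symmetric. Below, $P$ denotes a smooth function of time and current position, bounded together with its derivatives, and
$$\mathcal LP=\partial_tP+G(\cdot,u,DP,D^2P).$$

**Lemma 7.** Assume (H) and let $u\in UC_b(\Theta)$.

1. If $u$ violates the $L$-subsolution inequality at $(t,\omega)$, there is $P$ with $P=u$ and $\mathcal LP<0$ at $(t,\omega)$, such that $\overline{\mathcal E}[(u-P)_{\mathsf H_\varepsilon}]<0$ for all small $\varepsilon$.
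2. Let $u$ be an $L$-subsolution, and let $\mathsf H$ be $\mathsf H_\varepsilon$ or a deterministic time. If $\mathcal LP<0$ on the continuations of $(t,\omega)$ before $\mathsf H$, then $(u-P)(t,\omega)\le\overline{\mathcal E}[(u-P)_{\mathsf H}]$.

*Proof.* (1) Let $\varphi$ be a test function for which the left side of (2) equals $-2c<0$. Near the point, let $P$ be the Taylor paraboloid of $\varphi$ plus $c(s-t)$. For small $\varepsilon$, the process $P-\varphi$ has drift at least $c/2$ before $\mathsf H_\varepsilon$ under every law in $\mathcal P_L$. Also $\inf_{\mathcal P_L}\mathbb E[\mathsf H_\varepsilon-t]>0$ by [1, Lemma 2.4]. The claim follows.

(2) By [1, Theorem 2.6], the first time at which $(u-P)_{\cdot\wedge\mathsf H}$ meets its $\overline{\mathcal E}$-Snell envelope is optimal. If the conclusion fails, this time precedes $\mathsf H$ on some path. At that point $P$ plus a constant is a test function, contradicting $\mathcal LP<0$. ∎

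**Approximation.** Let $t_i=iT/n$, and let $\mathsf I_n$ be linear interpolation on this grid. Put
$$\xi_n=\xi\circ\mathsf I_n,\qquad G_n(t,\omega,\cdot)=G\big(t_{i+1},(\mathsf I_n\omega)_{\cdot\wedge t_i},\cdot\big)\quad\text{for }t\in[t_i,t_{i+1}).$$
Since $\mathsf I_n$ is a contraction, these data have the same constants and moduli as $(G,\xi)$.

On each interval we have a constant-coefficient PDE in $x=\omega_t$, with parameters $\omega_{t_1},\dots,\omega_{t_i}$. Solve these PDEs backwards from $\xi_n$. The finite-dimensional theory [10] gives unique bounded viscosity solutions $U_i$, uniformly continuous jointly in the variables and the parameters. They define $u_n\in UC_b(\Theta)$ with $|u_n|\le(1+\|\xi\|_\infty)e^{\Lambda T}$.

**The function $u_n$ is an $L$-subsolution for $G_n$.** Suppose not, and take $P$ from Lemma 7(1). On a small cylinder $[t,t+\varepsilon)\times\{|x-\omega_t|<\varepsilon\}$, the function $W=U_i-P$ is a viscosity subsolution of
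$$\partial_tV+\Lambda|DV|+\max_{\lambda I\le\sigma\le\Lambda I}\tfrac12\sigma^2:D^2V=0.$$
This convex uniformly parabolic equation has a solution $V$ with the boundary values of $W$, which is classical inside and continuous up to the boundary [12, Ch. 6]. By comparison, $W\le V$.

Choose Borel maximizers for the drift and the diffusion. The corresponding SDE has a weak solution [13, Theorem 2.6.1], whose law $\mathbb P$ lies in $\mathcal P_L$. Itô's formula gives
$$0=W(t,\omega_t)\le V(t,\omega_t)=\mathbb E^{\mathbb P}[W_{\mathsf H_\varepsilon}]<0,$$
a contradiction.

**Passage to the limit.** Proposition 6, with $u=v=u_n$, gives a bounded modulus $\varpi$ in $\omega$ common to all the $u_n$. Lemma 7(2) and its symmetric version, with $P$ linear in time, give
$$|u_n(t,\omega)-u_n(t+\tau,\omega_{\cdot\wedge t})|\le C\tau+\overline{\mathcal E}\Big[\varpi\Big(\sup_{t\le s\le t+\tau}|B_s-\omega_t|\Big)\Big].$$
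So the $u_n$ are uniformly equicontinuous. Since $\Theta$ is separable, a subsequence converges uniformly on compact sets to some $u\in UC_b(\Theta)$, and $u(T,\cdot)=\xi$.

Suppose that $u$ violates the $L$-subsolution inequality at $(t,\omega)$, and take $P$ from Lemma 7(1). For continuations before $\mathsf H_\varepsilon$, the frozen argument of $G_n$ has time larger than $t$ and lies within $2\varepsilon+o(1)$ of $(t,\omega)$ as $n\to\infty$. By (H) and equicontinuity, for small $\varepsilon$ and large $n$ the strict inequality $\mathcal LP<0$ holds there for $(G_n,u_n)$. Lemma 7(2) gives
$$(u_n-P)(t,\omega)\le\overline{\mathcal E}[(u_n-P)_{\mathsf H_\varepsilon}].$$
Since $\mathcal P_L$ is tight, we may pass to the limit. We obtain $0\le\overline{\mathcal E}[(u-P)_{\mathsf H_\varepsilon}]<0$, a contradiction. ∎

## 5. Proof of Theorem 2

We construct $A=\sigma^2\in[\frac34,\frac54]$ with modulus $C\rho$, where $C$ is an absolute constant. Applying the construction to $\rho/C$ then proves the theorem.

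Put $\mu(r)=\rho(r)/\sqrt r$, which tends to infinity as $r\to0$, and define
$$k_m=\frac{4^m+8}{3},\qquad\tau_m=\mu(4^{-k_m})^{-4}.$$
Then $k_{m+1}-k_m=4^m$ and $k_m\ge\max(3,m)$. We use only large $m$. By regularity, $\tau_m$ is nonincreasing and
$$4^{m-1}\tau_m\le\sum_{k_{m-1}<k\le k_m}\mu(4^{-k})^{-4}.$$
Convergence of the integral therefore gives
$$\sum_m4^m\tau_m<\infty.\tag{11}$$
Write $\operatorname{cl}(x)=\max(-1,\min(1,x))$.

### 5.1 Sending signals through the volatility

Fix $m$. A *slot* is a time interval of length $\tau_m$. It carries $4^m$ channels, labelled $k_m\le k<k_{m+1}$.

Divide the slot into $2\cdot4^m$ equal cells. Using a Hadamard matrix, choose mutually orthogonal functions $w_k$ of mean zero, with values $\pm1$, that are constant on cells. Let $0\le\psi\le1$ be Lipschitz, equal to $0$ at the cell endpoints and to $1$ on the middle half of each cell.

Given signals $s_k\in[-1,1]$ determined before the slot, set
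$$A=1+\psi(t)\sum_k2^{-k}s_kw_k(t)\in[\tfrac34,\tfrac54].\tag{12}$$
Unused channels have $s_k=0$.

To read channel $k$, divide the middle halves into a total of $N_k=2^{12}4^k$ equal intervals $[a_i,b_i]$, of length $h=\tau_m/(2N_k)$. Put
$$g_i=h^{-1/2}\big(2\omega_{(a_i+b_i)/2}-\omega_{a_i}-\omega_{b_i}\big),\qquad S_k(g)=\frac1{N_k}\sum_iw_k(a_i)g_i^2 .$$
Let $\tilde g$ be the projection of $g\in\mathbb R^{N_k}$ onto the ball of radius $2\sqrt{N_k}$. The *reading* of the channel is $\operatorname{cl}(2^{k+1}S_k(\tilde g))$.

The map $\omega\mapsto g$ is $4\sqrt{N_k/h}$-Lipschitz, and $S_k$ is $4/\sqrt{N_k}$-Lipschitz on the ball. Hence
$$\text{the reading of channel $k$ is $C4^k\tau_m^{-1/2}$-Lipschitz in $\omega$.}\tag{13}$$

Under $dX=\sqrt A\,dW$, condition on the past before the slot. The variables $g_i$, for all $i$ and $k$, are then independent centered Gaussians with variances $A(a_i)$. Indeed, they are integrals of orthogonal Haar functions, and $A$ is constant on each middle half. Thus $S_k(g)$ has mean $2^{-k}s_k$, the quantity $|g|^2/N_k$ has mean $1$, and both have variance at most $4/N_k$.

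Call a use of the channel *faulty* if $|g|^2>4N_k$ or $|S_k(g)-2^{-k}s_k|>2^{-k-1}$. By Chebyshev's inequality this has conditional probability at most $2^{-8}+2^{-12}<1/96$. Independence within slots and successive conditioning give
$$\mathbb P(\text{$j$ specified uses are all faulty})\le96^{-j}.\tag{14}$$
A use that is not faulty reproduces a signal $\pm1$ exactly.

### 5.2 A relay

We pass a signal through the channels in decreasing order of $k$, so that its amplitude doubles at each step. To do this reliably in $O(4^m)$ slots, we use the recursive majority protocol of Ling and Scarlett [14], with medians in place of majorities.

A network of order $l$ crosses $4^l$ consecutive channels and uses each in $3^l$ consecutive slots. Order $0$ is a single use. To build order $l+1$:

1. Put four networks of order $l$ in series, each starting when the previous one ends.
2. Run three copies of this series on the same input, delayed by $0$, $3^l$ and $2\cdot3^l$ slots.
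3. Output the median of their three outputs.

No channel is used twice in one slot. The duration satisfies $D_0=1$ and $D_{l+1}=4D_l+2\cdot3^l$, so $D_l=3\cdot4^l-2\cdot3^l$.

An input $\pm1$ can be altered at order $l+1$ only if two of the three series fail. By induction, failure at order $l$ requires that one of $c_l$ specified sets, each of $2^l$ uses, be entirely faulty. Here $c_0=1$ and $c_{l+1}=3(4c_l)^2$, so $c_l\le48^{2^l}$. By (14), the failure probability at order $m$ is at most
$$p_m=2^{-2^m}.$$

A *relay of order $m$* occupies $3\cdot4^m$ slots and has an input $s\in[-1,1]$. In the first slot $A=1$. Applying the Gaussian distribution function to the normalized increment over this slot, and subtracting $\frac12$, gives a variable $U$ that is uniform on $(-\frac12,\frac12)$. The relay then feeds $\operatorname{cl}(2(s+U))$ into the network of order $m$. It has three properties.

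- **(R1)** An input $\pm1$ is reproduced with probability at least $1-p_m$.
- **(R2)** The output laws for inputs $s$ and $s'$ are at total variation distance at most $|s-s'|$. This holds because it holds for $s+U$ and $s'+U$.
- **(R3)** The output is a function only of the path increments during the relay. It is $C4^{k_m}\tau_m^{-1/2}$-Lipschitz, since it is an iterated median of readings of channel $k_m$, and medians are $1$-Lipschitz in the maximum norm.

### 5.3 The coefficient

We arrange relays in a tree, so that no single instant has an appreciable influence on the final output.

The root has depth $m_0$. Each node of depth $m$ has $b_m\in\{1,4\}$ children, and $n_m$ denotes the number of nodes of depth $m$. By (11), we can take $m_0$ large, and $b_m=4$ infinitely often but sufficiently rarely, so that
$$\sum_{m\ge m_0}3\cdot4^m\tau_mn_m\le T,\qquad\sum_{m\ge m_0}n_mp_m\le\tfrac14,\qquad\tau_{m_0}\le1.$$

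Give each node $\nu$ a half-open interval $I_\nu\subset[0,T]$, whose length is the total duration of the relays in its subtree. It consists of the intervals of the children, followed by an interval $J_\nu$. If $\nu$ has depth $m$, run a relay of order $m$ on $J_\nu$, with input the average of the children's outputs. Set $A=1$ outside all the $J_\nu$. Let $\xi$ be the output of the root.

By (R3) this defines $A$ on every path without circularity, and $\xi$ is Lipschitz. The contribution of depth $m$ to $A-1$ is Lipschitz on $\Theta$ and bounded by $2^{1-k_m}$. Hence $A\in UC_b(\Theta)$.

We check the modulus. Let $t\in J_\nu$ with $\nu$ of depth $m$, and let $r=\|\omega-\omega'\|_t$. For $k<k_{m+1}-1$, the signal on channel $k$ is an iterated median of readings of channel $k+1$. The signal on channel $k_{m+1}-1$ is $C4^{k_{m+1}}\tau_{m+1}^{-1/2}$-Lipschitz by (R3). So (12) and (13) give
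$$|A(t,\omega)-A(t,\omega')|\le C(\Sigma_m+\Sigma_{m+1}),$$
where
$$\Sigma_m=\sum_{k\ge k_m}2^{-k}\min\big(1,4^kr\tau_m^{-1/2}\big)\le C\min\big(2^{-k_m},\sqrt r\,\tau_m^{-1/4}\big).$$
If $r\le4^{-k_m}$, then $\sqrt r\,\tau_m^{-1/4}=\sqrt r\,\mu(4^{-k_m})\le\rho(r)$. Otherwise $2^{-k_m}\le\rho(4^{-k_m})\le\rho(r)$. Thus $A$, and hence $\sigma$, has modulus $C\rho$.

### 5.4 Two uniformly continuous solutions

Define $A^{n,\pm}$ by feeding the constant input $\pm1$ to every relay of depth $n$, and setting the coefficient to $1$ on all deeper intervals. These coefficients are Lipschitz, and both sequences converge uniformly to $A$.

Let $u^{n,\pm}(t,\omega)$ be the expectation of $\xi$ for the SDE with variance $A^{n,\pm}$, started from the history $(t,\omega)$. By [1, Proposition 4.4], it belongs to $UC_b(\Theta)$ and is an $L$-sub- and supersolution of the corresponding linear equation, with $L$ independent of $n$. By (R1),
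$$u^{n,+}(0,0)\ge\tfrac12,\qquad u^{n,-}(0,0)\le-\tfrac12.\tag{15}$$

Let $j(n)$ be the number of $m\in[m_0,n)$ with $b_m=4$. We claim that for $n'>n$,
$$\|u^{n,\pm}-u^{n',\pm}\|_\infty\le4\sum_{m\ge n}n_mp_m+2\cdot2^{-j(n)}.\tag{16}$$

Fix the sign and the starting point $(t,\omega)$, and couple the two systems in time order. At a relay of depth less than $n$, use identical increments if the inputs agree, and a maximal coupling of the outputs otherwise. If such a relay is already running at time $t$, its input is determined by $\omega$, so the first alternative applies.

The nodes of depth $n$ are of three kinds.

- If $I_\nu\subset[0,t]$, the two outputs agree by (R3).
- If $I_\nu\subset[t,T]$, both outputs equal the chosen sign. This holds for all such nodes together, outside an event of probability at most $2\sum_{m\ge n}n_mp_m$.
- At most one node $\nu_*$ has $t$ in the interior of $I_{\nu_*}$.

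Outside the exceptional event, the only nodes of depth at most $n$ whose outputs can differ are $\nu_*$ and its ancestors. The root outputs differ only if the outputs differ at every one of these ancestors, all of which start after time $t$. At an ancestor with four children, the inputs then differ by at most $\frac12$. By (R2), whenever the inputs differ by at most $\frac12$, the outputs differ with conditional probability at most $\frac12$. There are $j(n)$ such ancestors, and $|\xi|\le1$. This proves (16).

Thus $u^{n,\pm}$ converges uniformly to some $u^\pm\in UC_b(\Theta)$, with terminal value $\xi$. For fixed $L$, the $L$-sub- and supersolution properties are stable under locally uniform convergence of the functions and Hamiltonians [1, Theorem 5.1]. So $u^+$ and $u^-$ are both viscosity solutions for the coefficient $A$. They are distinct by (15).

Finally, the laws of the approximating SDEs started at $(0,0)$ are tight. Since $A$ is continuous and $A^{n,\pm}\to A$ uniformly, their limit points solve the martingale problem for $A$. By (15), the two signs give different laws. ∎

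## 6. Proof of Corollary 3

Theorem 2 shows that each of statements 2 and 3 implies statement 1. Theorem 1 shows that statement 1 implies statement 2. It remains to deduce uniqueness in law from statement 1.

Let $\mathcal S(t,\omega)$ be the set of laws of weak solutions continuing $(t,\omega)$. Since $\sigma$ is bounded and continuous in the path, the standard martingale-problem arguments [8, Ch. 6] show that these sets are nonempty and stable under conditioning at stopping times. They also show that if $(t_j,\omega^j)\to(t,\omega)$, any sequence $\mathbb P_j\in\mathcal S(t_j,\omega^j)$ has a limit point in $\mathcal S(t,\omega)$.

For $\xi\in UC_b(\Omega)$, the function
$$\bar u(t,\omega)=\max_{\mathbb P\in\mathcal S(t,\omega)}\mathbb E^{\mathbb P}\xi$$
is therefore USC, and $\bar u(t,\omega)\le\mathbb E^{\mathbb P}[\bar u_{\mathsf H_\varepsilon}]$ for a maximizing $\mathbb P$.

If $\bar u-\varphi$ has a local maximum at $(t,\omega)$, it follows that $\mathbb E^{\mathbb P}[\varphi_{\mathsf H_\varepsilon}]\ge\varphi(t,\omega)$ for small $\varepsilon$. Apply Itô's formula and let $\varepsilon\to0$ to obtain (2). So $\bar u$ is a pointwise subsolution of the linear equation. In the same way, the minimum $\underline u$ is a pointwise supersolution.

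Theorem 1(B) gives $\bar u\le\underline u$. Hence all weak solutions give the same expectation to every $\xi\in UC_b(\Omega)$, and so they have the same law. ∎
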